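\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{\mathscr P}
\newcommand{\Ren}[3]{\mathsf R_{#1}(#2\,\|\,#3)}
\newcommand{\Clip}{\mathsf{Clip}}
\newcommand{\deq}{\coloneqq}
\DeclarePairedDelimiter{\nrm}{\|}{\|}
\DeclarePairedDelimiter{\tri}{\langle}{\rangle}

\title{A short proof of high-accuracy simulation\\ for the underdamped Langevin diffusion}
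\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chewi, Rakhlin, and Zhang showed that $\widetilde O(\kappa^{2/3}d^{1/3}\,\mathrm{polylog}(1/\varepsilon))$ gradient queries suffice to sample, within R\'enyi divergence $\varepsilon$, from a strongly log-concave distribution on $\R^d$ with condition number $\kappa$. We give a short proof of their theorem in its general form, which allows an arbitrary initialization and log-concave targets satisfying a Poincar\'e or log-Sobolev inequality. We expand the Girsanov log-density as a series over dyadic times, in which each term costs two gradient queries. Rejection sampling with a random term of this series uses the exact density ratio outside a single rare event, so there is no discretization error to analyze. One change of measure then passes from a single step to the whole chain.
\end{abstract}

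\section{Introduction}

How many evaluations of $\nabla V$ are needed to sample from a density proportional to $\exp(-V)$ on $\R^d$? The benchmark case is $0\prec\alpha I\preceq\nabla^2V\preceq\beta I$, where the answer is measured in terms of $d$, the condition number $\kappa\deq\beta/\alpha$, and the error $\varepsilon$. One would like a bound that is at once sublinear in $\kappa$, of low order in $d$, and polylogarithmic in $1/\varepsilon$.

\citet{CCRZ} obtained such a bound. The purpose of this paper is to prove it more simply. We begin with the ingredients of their argument.

\subsection{Background}

\paragraph{Acceleration in continuous time.}
The underdamped Langevin diffusion with friction $\gamma>0$ is
\begin{equation}\tag{$\mathsf{ULD}$}\label{eq:ULD}
 \dd X_t=P_t\,\dd t\,,\qquad
 \dd P_t=-(\nabla V(X_t)+\gamma P_t)\,\dd t+\sqrt{2\gamma}\,\dd B_t\,.
\end{equation}
For convex $V$ and $\gamma\asymp\sqrt\alpha$, it equilibrates on the time scale $1/\sqrt\alpha$ \citep{CLW,Lu,LiLu}. These results concern the exact process. The algorithmic problem is to simulate it for that long, with few queries and negligible error.

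\paragraph{Rejection sampling on path space.}
On each window of length $T$, \citet{CCRZ} propose a path with the gradient frozen. They correct its law by first-order rejection sampling (FORS) \citep{FORS}, which requires only an estimator of the logarithm of the Girsanov density. Since the position is differentiable in time, they can take $T^3\approx\gamma/(\beta^2d)$, and hence about $\kappa^{2/3}d^{1/3}$ windows suffice.

Their proof controls three errors. First, the estimator takes finite differences on a fine mesh and is therefore biased (their Lemma C.1). Second, it must be clipped, and the effect is bounded through exponential moments under the law of the diffusion (Lemmas 2.4, B.9, and C.2). Third, the chain is conditioned at every step to remain in a good region. This is handled by two inductions in which the R\'enyi order changes from step to step (Lemma B.10 and Theorem B.11).

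\subsection{Contributions}

We prove the guarantees of \citet[Theorem 3.2]{CCRZ}, with the same hypotheses, oracle, logarithmic factors, and tail bound on the number of queries; see Theorem~\ref{thm:main}. In particular, we recover their Result~1.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Result:} If $0\prec\alpha I\preceq\nabla^2V\preceq\beta I$, then, from the usual Gaussian initialization at the mode, an expected $\widetilde O_q(\kappa^{2/3}d^{1/3}\,\mathrm{polylog}(1/\varepsilon))$ gradient queries yield a sample with $\Ren q\cdot\pi\le\varepsilon$.}}
\end{center}

We keep their proposal, rejection rule, and good region. We change the estimator and the action taken outside the good region. This disposes of the three errors as follows.
\begin{enumerate}
\item \emph{Bias.} Bisecting a cell of length $2h$ changes the Riemann sum for the log-density by an amount of order $h^{3/2}$. There are only $O(1/h)$ such cells, so these changes are absolutely summable over all scales. A randomly chosen one is an exactly unbiased estimator, and no mesh is needed.
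\item \emph{Clipping.} By a Gaussian union bound, with high probability no term of the series is clipped. On that event the sampler uses the true density ratio. The complement is handled by Cauchy--Schwarz. All of this takes place under the Gaussian proposal.
\item \emph{Conditioning.} If the chain leaves the good region, we output a fresh sample from the initial law. This is rare enough to be absorbed by the triangle inequality in $L^q$. We never condition or restart, and the one-step bounds multiply at a fixed order.
\end{enumerate}
Beyond textbook facts, we use only the two continuous-time convergence theorems that are also inputs to the original proof (Section~\ref{ssec:uld}). Everything about the algorithm is proved here. We do not treat the separate results of \citet{CCRZ} on third-order smoothness and on the mirror Langevin diffusion.

\subsection{Related work}

\paragraph{High-accuracy sampling.}
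Later work has improved the exponents with more elaborate algorithms. From a warm start, $\widetilde O(\kappa^{1/2}d^{1/4})$ queries suffice in total variation \citep{BPS,YGC}; see \citet{Picard} for generating the start. The dimension dependence was lowered to $d^{1/5}$ by \citet{Cloud}, and to $d^{o(1)}$, for $\kappa=2$ and constant accuracy, by \citet{OAI}. Our aim is a simpler argument rather than a better rate. The only earlier proof of Theorem~\ref{thm:main} that we know is the original one.

\paragraph{Exact simulation and debiasing.}
Testing a proposed path at a Poisson number of times goes back to \citet{BR} and \citet{BPR}; we use the form given by \citet{FORS}. Telescoping Riemann sums over dyadic refinements is a standard construction of the integral of \citet{Young}, familiar from the sewing lemma \citep{Gub,FdLP}. Removing bias by sampling a random level is due to \citet{McL} and \citet{RG}, and was used for exact simulation of multivariate diffusions by \citet{BZ}. Our contribution is to combine these devices for~\eqref{eq:ULD}, sampling one dyadic cell rather than a whole level, and to give the resulting short analysis.

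\subsection{AI usage}

This paper, including its proofs, was written by an AI system.

\section{Preliminaries}

Throughout, $V$ is $C^2$ and $\beta$-smooth, meaning $-\beta I\preceq\nabla^2V\preceq\beta I$, and $\mu_V\propto e^{-V}$ is a probability measure. The state is $z=(x,p)\in\R^{2d}$ and the target is $\pi\deq\mu_V\otimes\mathsf N(0,I)$. A query returns $\nabla V$ at one point.

\paragraph{Isoperimetric conditions.}
The Poincar\'e inequality (PI) and log-Sobolev inequality (LSI) with constant $1/\alpha$ read, respectively,
\[
 \mathrm{Var}_{\mu_V}(\varphi)\le\alpha^{-1}\,\E_{\mu_V}\nrm{\nabla\varphi}^2\,,\qquad
 \mathrm{Ent}_{\mu_V}(\varphi^2)\le2\alpha^{-1}\,\E_{\mu_V}\nrm{\nabla\varphi}^2\,,\qquad \varphi\in C_c^\infty(\R^d)\,.
\]
The bound $\nabla^2V\succeq\alpha I$ implies LSI, which implies PI \citep{BGL}. In every case $\kappa\deq\beta/\alpha\ge1$, since integration by parts gives $1=\mathrm{Cov}(x_1,\partial_1V)^2\le\mathrm{Var}(x_1)\,\E\,\partial_1^2V\le\beta/\alpha$.

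\paragraph{Notation.}
For $q>1$, let $q'\deq q/(q-1)$ and $\nrm\nu_q\deq\nrm{\dd\nu/\dd\pi}_{L^q(\pi)}$. The R\'enyi divergence is $\Ren q\nu\pi\deq q'\log\nrm\nu_q$, which is non-decreasing in $q$, and $\chi^2(\nu\,\|\,\pi)\deq\nrm\nu_2^2-1$. We write $\Clip$ for the projection of $\R$ onto $[-1,1]$, and $\E[Y;A]\deq\E[Y\mathbf 1_A]$.

\subsection{Underdamped Langevin dynamics}\label{ssec:uld}

Let $\sP_t\nu$ be the law at time $t$ of~\eqref{eq:ULD} started from $\nu$, so that $\sP_t\pi=\pi$. By $\gamma\asymp\sqrt\alpha$ we mean that $\gamma/\sqrt\alpha$ lies between two fixed positive numbers, on which all other constants may depend.

The first result below is due to \citet{LiLu}; Appendix~\ref{app:cite} reconciles it with their formulation. The second is due to \citet{CLW}, and appears under exactly these hypotheses in \citet[Theorem 2]{Lehec}.

\begin{theorem}[Decay under LSI]\label{thm:LSI}
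Let $V$ be convex, let $\mu_V$ satisfy LSI with constant $1/\alpha$, and let $\gamma\asymp\sqrt\alpha$. For some constants $c,C_1>0$ and all $s>1$, $t\ge0$, and $\nu\ll\pi$,
\[\Ren s{\sP_t\nu}\pi\le C_1s\,e^{-c\gamma t}\,\Ren s\nu\pi\,.\]
\end{theorem}

\begin{theorem}[Decay under PI]\label{thm:PI}
Let $V$ be convex, let $\mu_V$ satisfy PI with constant $1/\alpha$, and let $\gamma\asymp\sqrt\alpha$. For some constant $c>0$ and all $t\ge0$ and $\nu\ll\pi$,
\[\chi^2(\sP_t\nu\,\|\,\pi)\le2e^{-c\gamma t}\,\chi^2(\nu\,\|\,\pi)\,.\]
\end{theorem}

\subsection{FORS}

Let $\bQ$ be a law on paths, let $w$ be a probability distribution on a countable set $\cD$, and let $(W_t)_{t\in\cD}$ be real-valued functions of the path.

\begin{algo}[FORS; \citealp{FORS}]\label{alg:fors}
Repeat the following trial until a path is accepted. Independently draw $J\sim\mathsf{Poisson}(2)$, indices $t_1,\dots,t_J\sim w$, and a path from $\bQ$. Accept the path with probability $\prod_{j=1}^J\frac12(1+\Clip\,W_{t_j})$.
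\end{algo}

\begin{lemma}[Output of FORS]\label{lem:fors}
The accepted path has a law $\widehat\bP$ with
\[
 \frac{\dd\widehat\bP}{\dd\bQ}=\frac f{\E_\bQ f}\,,\qquad
 f\deq\exp\Bigl(\sum_{t\in\cD}w_t\,\Clip\,W_t\Bigr)\le e\,.
\]
\end{lemma}

\begin{proof}
Given the path, the factors are independent with mean $m\deq\frac12(1+\log f)$. The path is therefore accepted with probability $\E\,m^J=e^{2(m-1)}=f/e$.
\end{proof}

\section{ULD with a dyadic estimator}\label{sec:main}

We now specify $\bQ$, $w$, and $W$, and state the resulting guarantees.

\subsection{Proposal}

Fix $T>0$ and $z=(x,p)$. Let $\bQ$ be the law of a standard Brownian motion $(B_t)_{t\in[0,T]}$ in $\R^d$. As in \citet{CCRZ}, the proposal solves
\begin{equation}\label{eq:proposal}
 \dd X_t=P_t\,\dd t\,,\qquad
 \dd P_t=-(\nabla V(x)+\gamma P_t)\,\dd t+\sqrt{2\gamma}\,\dd B_t\,,\qquad (X_0,P_0)=z\,.
\end{equation}
Define
\[
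 u_t\deq\frac{\nabla V(x)-\nabla V(X_t)}{\sqrt{2\gamma}}\,,\qquad
 L\deq\exp\Bigl(\int_0^T\tri{u_t,\dd B_t}-\frac12\int_0^T\nrm{u_t}^2\,\dd t\Bigr)\,,\qquad
 \dd\bP\deq L\,\dd\bQ\,.
\]
For the values of $T$ that we use, Novikov's condition holds (Lemma~\ref{lem:drift}). By Girsanov's theorem, $B_t-\int_0^tu_s\,\dd s$ is then a Brownian motion under $\bP$, so that $(X,P)$ solves~\eqref{eq:ULD} under $\bP$.

\paragraph{FORS instantiation.}
For $n\ge0$ and $h=2^{-n}T$, consider the left Riemann sum
\[
 S_n\deq\sum_{j=0}^{2^n-1}\Bigl(\tri{u_{jh},B_{(j+1)h}-B_{jh}}-\frac h2\,\nrm{u_{jh}}^2\Bigr)\,.
\]
Then $S_0=0$, because $u_0=0$. Also $S_n\to\log L$ in probability, because $u$ is continuous and adapted. For $n\ge1$, let $\cD_n$ consist of the $2^{n-1}$ odd multiples of $h$ in $(0,T)$. In passing from $S_{n-1}$ to $S_n$, the value $u_{t-h}$ is replaced by $u_t$ on the cell $[t,t+h]$, for each $t\in\cD_n$. Hence
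\begin{equation}\label{eq:ell}
 S_n-S_{n-1}=\sum_{t\in\cD_n}\ell_t\,,\qquad
 \ell_t\deq\tri{u_t-u_{t-h},\,B_{t+h}-B_t}-\frac h2\,\bigl(\nrm{u_t}^2-\nrm{u_{t-h}}^2\bigr)\,.
\end{equation}
We run Algorithm~\ref{alg:fors} on the disjoint union $\cD\deq\bigcup_{n\ge1}\cD_n$, with
\[
 w_t\deq c_0\,n\,2^{-3n/2}\quad(t\in\cD_n)\,,\qquad W_t\deq\ell_t/w_t\,.
\]
The normalizing constant satisfies $1/c_0=\frac12\sum_{n\ge1}n2^{-n/2}=2+3/\sqrt2<5$. Once $\nabla V(x)$ is known, each $W_t$ costs at most two queries. A trial inspects the path at finitely many times only; see Appendix~\ref{app:impl}.

Let $\T_z$ and $\widehat\T_z$ be the laws of $(X_T,P_T)$ under~\eqref{eq:ULD} and under $\widehat\bP$, respectively. For a threshold $\rho>0$, the good region is
\[\cE\deq\{(x,p):\nrm p^2+\beta^{-1}\nrm{\nabla V(x)}^2\le\rho\}\,.\]

\begin{algo}[Sampler]\label{alg:main}
Draw $Z^0\sim\nu$. For $k=0,\dots,K-1$: if $Z^k\in\cE$, draw $Z^{k+1}\sim\widehat\T_{Z^k}$; otherwise, stop and output an independent sample from $\nu$. If all $K$ steps are completed, output $Z^K$. Denote the law of the output by $\widehat\nu$.
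\end{algo}

\subsection{Analysis}

The first two statements compare the algorithm with the diffusion. They require neither convexity nor isoperimetry.

\begin{proposition}[One step]\label{prop:one}
Let $\Lambda\ge2$ and $\rho\ge\max\{2d,\Lambda\}$, and suppose that
\begin{equation}\label{eq:step}
 \gamma T\le\tfrac14\,,\qquad\beta T^2\le1\,,\qquad10^5\,\beta^2T^3\rho\Lambda\le\gamma\,.
\end{equation}
Then $\nrm{\dd\widehat\T_z/\dd\T_z}_{L^\Lambda(\T_z)}\le\exp(2e^{-\Lambda})$ for every $z\in\cE$.
\end{proposition}

\begin{proposition}[Many steps]\label{prop:many}
Let $q\ge\frac32$, $\delta\in(0,\frac12]$, $K\in\mathbb N$, and $\Delta\ge d+\Ren{2q-1}\nu\pi$. Set
\begin{equation}\label{eq:param}
 \Lambda\deq2q+\log(K/\delta)\,,\qquad\rho\deq12\,(\Delta+\Lambda)\,.
\end{equation}
If~\eqref{eq:step} holds, then $\Ren q{\widehat\nu}\pi\le\Ren{2q-1}{\sP_{KT}\nu}\pi+\delta/2$.
\end{proposition}

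Inserting the continuous-time rates gives the main theorem.

\begin{theorem}[High-accuracy simulation of ULD]\label{thm:main}
Let $V$ be convex and $\beta$-smooth, $\gamma\asymp\sqrt\alpha$, $\kappa=\beta/\alpha$, and $\delta\in(0,\frac12]$. Run Algorithm~\ref{alg:main} with $\rho$ given by~\eqref{eq:param}. For a sufficiently large constant $C$, we have $\Ren q{\widehat\nu}\pi\le\delta$ in each of the following cases.
\begin{enumerate}
\item[\textup{(i)}] $\mu_V$ satisfies PI with constant $1/\alpha$, $q=\frac32$, $\Delta\ge d+\Ren2\nu\pi$, and
\[
 K\ge\frac C{T\gamma}\,\bigl(\Ren2\nu\pi+\log(1/\delta)\bigr)\,,\qquad
 \frac1{T\gamma}\ge C\kappa^{2/3}\Delta^{1/3}\log^{2/3}(K/\delta)\,.
\]
\item[\textup{(ii)}] $\mu_V$ satisfies LSI with constant $1/\alpha$, $q\ge2$, $\Delta\ge d+\Ren{2q}\nu\pi$, and
\[
 K\ge\frac C{T\gamma}\,\log\frac{q\Delta}\delta\,,\qquad
 \frac1{T\gamma}\ge C\kappa^{2/3}\Delta^{1/3}\bigl(q+\log(Kq/\delta)\bigr)^{2/3}\,.
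\]
\end{enumerate}
For every $\zeta\in(0,1]$, the algorithm makes $O(K+\log(1/\zeta))$ queries with probability at least $1-\zeta$. It makes $O(K)$ queries in expectation. Both implicit constants are universal.
\end{theorem}

The proofs are in Appendix~\ref{app:proofs}.

To obtain the result in the introduction, take $\nu=\mathsf N(x_\star,\beta^{-1}I)\otimes\mathsf N(0,I)$, where $x_\star$ minimizes $V$. The quadratic upper and lower bounds on $V$ give $\dd\nu/\dd\pi\le\kappa^{d/2}$, so we may take $\Delta=d\log(e\kappa)$. Case (ii) then applies with $\delta=\varepsilon$,
\[
 \frac1{T\gamma}\asymp\kappa^{2/3}\Delta^{1/3}\Bigl(q+\log\frac{\kappa d}\varepsilon\Bigr)^{2/3}\,,\qquad
 K\asymp\frac1{T\gamma}\log\frac{q\Delta}\varepsilon\,.
\]
The bound passes to orders below $2$ by monotonicity, and to the position marginal by data processing.

\appendix

\section{Implementation}\label{app:impl}

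To draw $t\sim w$, choose $n\ge1$ with probability proportional to $n2^{-n/2}$, and then choose $t$ uniformly from $\cD_n$. After $t_1,\dots,t_J$ are drawn, a trial needs $(X,P,B)$ at no more than $3J+1$ times, including $T$. Equation~\eqref{eq:proposal} is linear with scalar coefficients, so $(X,P,B)$ consists of $d$ independent three-dimensional Gauss--Markov processes with explicit transitions. A trial can thus be carried out exactly, with an expected $O(d)$ scalar operations and Gaussian draws.

\section{Technical tools}

\subsection{The good region}

The following bound is standard \citep[see][Lemma 6.2.7]{Book}.

\begin{lemma}\label{lem:tail}
$\pi(\cE^c)\le2^de^{-\rho/4}$.
\end{lemma}

\begin{proof}
Smoothness gives $\tri{\nabla V(x),v}\le V(x)-V(x-v)+\frac\beta2\nrm v^2$, and hence $\E_{\mu_V}e^{\tri{\nabla V,v}}\le e^{\beta\nrm v^2/2}$. Averaging over $v\sim\mathsf N(0,\frac1{2\beta}I)$ yields $\E_{\mu_V}e^{\nrm{\nabla V}^2/(4\beta)}\le2^{d/2}$. Also $\E_\pi e^{\nrm p^2/4}=2^{d/2}$. Now use independence and Markov's inequality.
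\end{proof}

\subsection{The quoted form of Theorem~\ref{thm:LSI}}\label{app:cite}

Theorem~\ref{thm:LSI} is the estimate quoted in \citet[Theorem 2.1]{CCRZ}. For a reader checking it against the source, we explain the two differences in formulation. After decreasing $\alpha$ by a bounded factor, we may assume that $\gamma/\sqrt\alpha$ is a fixed number.

For $V\in C^\infty$, \citet[Corollary 5.3]{LiLu} give constants $a>1$ and $\tau>0$, depending only on this number, such that $\nrm{\sP_t\nu}_s\le\nrm\nu_r$ whenever $r>1$ and $s-1=a^m(r-1)$, where $m=\lfloor\sqrt\alpha\,t/\tau\rfloor$. Taking logarithms, $\Ren s{\sP_t\nu}\pi\le(s'/r')\,\Ren r\nu\pi\le s\,a^{-m}\,\Ren s\nu\pi$.

For $V\in C^2$, apply this to $V_\epsilon\deq V*\mathsf N(0,\epsilon I)$, which is convex and $\beta$-smooth. As $\epsilon\to0$, both $V_\epsilon-V$ and $\nabla V_\epsilon-\nabla V$ tend to zero uniformly. Thus the LSI constant is eventually at most $2/\alpha$ by Holley--Stroock, the initial divergences converge, and the laws at time $t$ converge weakly by Gr\"onwall's inequality. The bound survives the limit by joint lower semicontinuity of the R\'enyi divergence \citep{vEH}.

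\section{Proofs from Section~\ref{sec:main}}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:one}}

Assume the hypotheses of the proposition, and fix $z\in\cE$. In this subsection all expectations are under $\bQ$. Define the random variable $\sigma\ge0$ by
\[\sigma^2\deq\frac{\beta^2T^3}{2\gamma}\,\sup_{t\le T}\nrm{P_t}^2\,.\]
Since $\nabla V$ is $\beta$-Lipschitz, $\dot X=P$, and $u_0=0$,
\begin{equation}\label{eq:lip}
 \nrm{u_t-u_s}\le\sigma T^{-3/2}\,|t-s|\,,\qquad
 \nrm{u_t}\le\sigma T^{-1/2}\,,\qquad
 \int_0^T\nrm{u_t}^2\,\dd t\le\sigma^2\,.
\end{equation}

\begin{lemma}[The drift is small]\label{lem:drift}
We have $\E\exp(5000\Lambda^2\sigma^2)\le e^\Lambda$. Consequently, Novikov's condition holds, and $\E L^s\le e^\Lambda$ whenever $|s|\le2\Lambda$.
\end{lemma}

\begin{proof}
Let $P^*$ and $B^*$ be the suprema of $\nrm{P_t}$ and $\nrm{B_t}$ over $[0,T]$. Since $z\in\cE$ and $\beta T^2\le1$, we have $\nrm p+T\nrm{\nabla V(x)}\le\sqrt{2\rho}$. Integrating~\eqref{eq:proposal} gives $P^*\le\sqrt{2\rho}+\gamma TP^*+\sqrt{2\gamma}\,B^*$. As $\gamma T\le\frac14$, it follows that
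\[(P^*)^2\le16\,Y\,,\qquad Y\deq\rho+\frac{(B^*)^2}{4T}\,.\]
Doob's $L^2$ inequality for the submartingale $e^{\nrm{B_t}^2/(8T)}$ gives $\E e^Y\le4\cdot2^{d/2}e^\rho\le e^{2\rho}$. By~\eqref{eq:step}, $5000\Lambda^2\sigma^2\le\frac\Lambda{2\rho}Y$. Since $\frac\Lambda{2\rho}\le1$, Jensen's inequality proves the first claim, and Novikov's condition follows from~\eqref{eq:lip}.

Next, write $\log L=M-A/2$, with $M\deq\int_0^T\tri{u_t,\dd B_t}$ and $A\deq\int_0^T\nrm{u_t}^2\,\dd t\le\sigma^2$. A stochastic exponential has mean at most one, so Cauchy--Schwarz gives
\[
 \E L^s\le\bigl(\E e^{2sM-2s^2A}\bigr)^{1/2}\bigl(\E e^{(2s^2-s)A}\bigr)^{1/2}
 \le\bigl(\E e^{10\Lambda^2\sigma^2}\bigr)^{1/2}\le e^\Lambda\,.\qedhere
\]
\end{proof}

\begin{lemma}[The weight is usually exact]\label{lem:exact}
There is an event $G$ with $\bQ(G^c)\le e^{-5\Lambda}$ on which the weight $f$ of Lemma~\ref{lem:fors} equals $L$ almost surely.
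\end{lemma}

\begin{proof}
Let $t\in\cD_n$ and $h=2^{-n}T$. Let $\xi_t$ be the component of $(B_{t+h}-B_t)/\sqrt h$ in the direction of $u_t-u_{t-h}$, or in a fixed direction if this vector vanishes. The direction is determined by the path up to time $t$, so $\xi_t\sim\mathsf N(0,1)$. By~\eqref{eq:ell} and~\eqref{eq:lip},
\begin{equation}\label{eq:ell-bound}
 |\ell_t|\le2^{-3n/2}\,\sigma|\xi_t|+2^{-2n}\,\sigma^2\,.
\end{equation}
Let $G$ be the event that $\sigma\le1/(25\sqrt\Lambda)$ and that $|\xi_t|\le4n\sqrt\Lambda$ for all $n\ge1$ and $t\in\cD_n$. Lemma~\ref{lem:drift}, Markov's inequality, and the Gaussian tail bound give
\[
 \bQ(G^c)\le e^{\Lambda-8\Lambda}+\sum_{n\ge1}2^ne^{-8n^2\Lambda}
 \le e^{-7\Lambda}+4e^{-8\Lambda}\le e^{-5\Lambda}\,.
\]
On $G$, the bound~\eqref{eq:ell-bound} yields $|\ell_t|\le\frac n5\,2^{-3n/2}\le w_t$ for every $t$. Thus no $W_t$ is clipped, the series $\sum_t\ell_t$ converges absolutely, and $\log f=\sum_t\ell_t=\lim_nS_n=\log L$ almost surely.
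\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
By the two lemmas and Cauchy--Schwarz, $\E[L^s;G^c]\le e^{-2\Lambda}$ for $|s|\le\Lambda$. Since $f=L$ on $G$, $f\le e$ everywhere, and $\E L=1$,
\[
 \E f\ge1-\E[L;G^c]\ge1-e^{-2\Lambda}\,,\qquad
 \E[f^\Lambda L^{1-\Lambda}]\le1+e^\Lambda\,\E[L^{1-\Lambda};G^c]\le1+e^{-\Lambda}\,.
\]
Therefore
\[
 \nrm[\Big]{\frac{\dd\widehat\bP}{\dd\bP}}_{L^\Lambda(\bP)}
 =\frac{\E[f^\Lambda L^{1-\Lambda}]^{1/\Lambda}}{\E f}
 \le\frac{1+e^{-\Lambda}}{1-e^{-2\Lambda}}=\frac1{1-e^{-\Lambda}}\le\exp(2e^{-\Lambda})\,.
\]
Passing to the endpoint $(X_T,P_T)$ takes a conditional expectation of the density, which cannot increase its norm.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:many}}

Let $\M_\lambda$ be the law of the exact chain $(Z^0,\dots,Z^K)$ with kernel $\T$ and initial law $\lambda$. For the analysis only, let $\widetilde\M$ be the law of the chain that starts from $\nu$, moves by $\widehat\T$ inside $\cE$, and moves by $\T$ outside $\cE$. Call its final marginal $\widetilde\nu$, and let $F$ be the event that $Z^k\notin\cE$ for some $k<K$. Algorithm~\ref{alg:main} agrees with this chain until the first exit from $\cE$, so, as measures,
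\begin{equation}\label{eq:dom}
 \widehat\nu\le\widetilde\nu+\widetilde\M(F)\,\nu\,.
\end{equation}
The density $D\deq\dd\widetilde\M/\dd\M_\nu$ is a product of $K$ one-step densities. Each is either identically one or covered by Proposition~\ref{prop:one}. Integrating out $Z^K,\dots,Z^1$ in turn, we find that for every initial law $\lambda$,
\begin{equation}\label{eq:D}
 \nrm D_{L^\Lambda(\M_\lambda)}\le e^\eta\,,\qquad\eta\deq2Ke^{-\Lambda}\le2e^{-3}\delta\,.
\end{equation}

\paragraph{Step 1: The chain rarely exits.}
The density of $\widetilde\M$ with respect to the stationary chain $\M_\pi$ is $\frac{\dd\nu}{\dd\pi}(Z^0)\,D$. Its second moment is at most $e^{\Ren2\nu\pi+2\eta}$, by~\eqref{eq:D} applied conditionally on $Z^0$. Stationarity gives $\M_\pi(F)\le K\pi(\cE^c)$. Hence Cauchy--Schwarz, Lemma~\ref{lem:tail}, and~\eqref{eq:param} yield
\[
 \widetilde\M(F)^2\le e^{\Ren2\nu\pi+2\eta}\,K\,2^de^{-\rho/4}
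 \le2K\,e^{\Delta-3(\Delta+\Lambda)}=\eta\,e^{-2(\Delta+\Lambda)}\,.
\]
Since $\eta\le1$, $\nrm\nu_q\le e^\Delta$, and $\nrm{\widetilde\nu}_q\ge1$, the triangle inequality in~\eqref{eq:dom} gives
\begin{equation}\label{eq:fallback}
 \nrm{\widehat\nu}_q\le(1+e^{-\Lambda})\,\nrm{\widetilde\nu}_q\,.
\end{equation}

\paragraph{Step 2: Comparison with the diffusion.}
We use the argument behind the weak triangle inequality \citep{Mir}. Put $\nu_K\deq\sP_{KT}\nu$, $s\deq2q-1$, and $b\deq(2q)'$, so that $bs'=q'$. For $\varphi\ge0$, apply H\"older's inequality twice, using~\eqref{eq:D} and $2q\le\Lambda$:
\[
 \int\varphi\,\dd\widetilde\nu=\E_{\M_\nu}[D\,\varphi(Z^K)]
 \le e^\eta\Bigl(\int\varphi^b\,\dd\nu_K\Bigr)^{1/b}
 \le e^\eta\,\nrm{\nu_K}_s^{1/b}\,\nrm\varphi_{L^{q'}(\pi)}\,.
\]
By duality, $\nrm{\widetilde\nu}_q\le e^\eta\nrm{\nu_K}_s^{1/b}$. Combining this with~\eqref{eq:fallback} and $q'\le3$,
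\[
 \Ren q{\widehat\nu}\pi\le\Ren s{\nu_K}\pi+3\,(\eta+e^{-\Lambda})
 \le\Ren s{\nu_K}\pi+9e^{-3}\delta\,.
\]
As $9e^{-3}<\frac12$, the proposition follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Accuracy.}
In both cases, the hypothesis on $T$ gives $\kappa^2(\gamma T)^3\Delta\Lambda^2=O(C^{-3})$. We also have $\beta\asymp\kappa\gamma^2$, $\rho\le24\Delta\Lambda$, and $\kappa,\Delta,\Lambda\ge1$. Thus~\eqref{eq:step} holds for large $C$. By Proposition~\ref{prop:many}, it remains to show that $\Ren{2q-1}{\sP_{KT}\nu}\pi\le\delta/2$.

In case (i), $2q-1=2$. Since $\mathsf R_2\le\chi^2\le e^{\mathsf R_2}$, Theorem~\ref{thm:PI} bounds this divergence by $2\exp(\Ren2\nu\pi-c\gamma KT)$. In case (ii), Theorem~\ref{thm:LSI} bounds it by $2C_1q\Delta\,e^{-c\gamma KT}$. In each case the hypothesis on $K$ makes the bound at most $\delta/2$.

\paragraph{Queries.}
A step makes one query at its starting point, and at most $2J$ queries in a trial with Poisson variable $J$. A trial with $J=0$ always accepts. Draw the sequence of Poisson variables for each step $k$ in advance, and let $N_k$ be its sum up to the first zero. Then the $N_k$ are i.i.d., and the total number of queries is at most $K+2\sum_{k<K}N_k$. Since $\Pr(J\ge1)<1$, there is a universal $\theta>0$ with $\E[e^{\theta J};J\ge1]<1$. For this $\theta$,
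\[
 C_2\deq\E e^{\theta N_k}=e^{-2}\sum_{m\ge0}\E[e^{\theta J};J\ge1]^m<\infty\,.
\]
By Markov's inequality, $\theta\sum_{k<K}N_k\le K\log C_2+\log(1/\zeta)$ with probability at least $1-\zeta$. The same moment bound gives $\E N_k=O(1)$. \qed

\end{document}
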